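\documentclass[letterpaper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{observation}{Observation}[section]

\newcommand{\Alg}{\mathcal{A}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}

\title{Tight Bounds for Group Evacuation on a Line by Senders and Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A group of unit-speed agents starts at the origin of an infinite line, and every agent must reach an exit whose position is unknown. Agents that meet can exchange information. In addition, some can transmit wirelessly and some can receive wirelessly. Czyzowicz et al.\ (ISAAC 2021) showed that the optimal competitive ratio lies in $[2+\sqrt5,\,5]$ for one sender and multiple receivers, and in $[3,\,5.681319]$ for multiple senders and one receiver. They left both gaps open.

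We close both gaps. The optimal ratio is exactly $5$ for one sender and multiple receivers. For multiple senders and one receiver it is exactly $1+2\min_{\lambda>1}\frac{\lambda(\lambda^2+\lambda-1)}{\lambda^2+\lambda-2}\approx 5.681319$. We also prove that the lower bound $3+2\sqrt2$ for one sender and one receiver still holds when the pair is helped by any number of agents without wireless abilities. These results determine the optimal deterministic competitive ratio of every group.
\end{abstract}

\section{Introduction}

In an \emph{evacuation problem} a group of mobile agents looks for a hidden target, or exit, and the task ends when the last agent arrives there. Finding the target is only part of the work, since the news must also reach the rest of the group. On the infinite line the means of communication therefore has a large effect. Agents that can only talk \emph{face-to-face (F2F)} cannot beat competitive ratio $9$, however many they are, whereas two wireless agents achieve ratio $3$~\cite{CGGM}.

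Czyzowicz, Killick, Kranakis, Krizanc, Narayanan, Opatrny, Pankratov and Shende~\cite{SR} introduced a model between these extremes. In it a \emph{sender} has a wireless transmitter but no means of wireless reception, and a \emph{receiver} has the opposite equipment. They identified three non-trivial kinds of groups and solved one of them: a single sender with a single receiver has optimal ratio $3+2\sqrt2$. For one sender with several receivers, and for several senders with one receiver, they designed algorithms which they believed to be optimal, and they asked for matching lower bounds. They also asked whether additional receivers are really worth more than additional senders.

The present work proves the two matching lower bounds. It follows that additional receivers are indeed worth more, and that in both kinds of groups a fourth agent brings no improvement.

\subsection{Model and preliminaries}\label{sec:model}

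We use the model of~\cite{SR}. Finitely many agents start at the origin at time $0$ and move at speed at most $1$. Any two can communicate when co-located. Each agent is a sender, a receiver, or \emph{fully wireless} (able to do both), and we also allow \emph{plain} agents, which can do neither. A \emph{link} is an ordered pair $(Y,X)$ of distinct agents such that $Y$ can transmit and $X$ can receive. We say that it \emph{begins} at $Y$ and \emph{ends} at $X$.

A deterministic algorithm $\Alg$ assigns to each agent $X$ a trajectory, also denoted by $X$, with $X(0)=0$ and $|X(t')-X(t)|\le|t'-t|$. Throughout, $X(t)$ is the \emph{assigned} position, which does not depend on the target. The agent follows its trajectory until it is \emph{alerted}, that is, until it finds the target or is notified. Afterwards it may move in any way that respects the speed limit.

Suppose the target is at $x$, and let $t_X$ be the time at which $X$ is alerted. List the agents in the order in which they are alerted, with each agent placed after the one that notifies it. Then every agent $X$ satisfies at least one of the following:
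\begin{enumerate}
\item[(a)] $X(t_X)=x$;
\item[(b)] $|X(t_X)-Y(t_Y)|\le t_X-t_Y$ for some agent $Y$ earlier in the list;
\item[(c)] $(Y,X)$ is a link for some agent $Y$ earlier in the list.
\end{enumerate}
These correspond to discovery, F2F notification and wireless notification. Our lower bounds use nothing else about communication. In particular, they apply to agents that draw conclusions from a missed meeting, which falls under (b), or from a missed transmission, which falls under (c).

The \emph{evacuation time} $E(\Alg,x)$ is the time at which the last agent reaches $x$. We write
\[
\CR(\Alg)=\sup_{|x|>1}\frac{E(\Alg,x)}{|x|},\qquad
\CR_\infty(\Alg)=\limsup_{|x|\to\infty}\frac{E(\Alg,x)}{|x|}.
\]
The first quantity is the \emph{competitive ratio}. We prove our lower bounds for $\CR_\infty(\Alg)\le\CR(\Alg)$, so they hold even if an additive constant is allowed in the evacuation time.

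\subsection{Related work}

Linear search goes back to Bellman~\cite{Bellman} and Beck~\cite{Beck}. The optimal competitive ratio for one searcher is $9$~\cite{BN,BCR}; the book~\cite{AG} covers the subject. Chrobak, G\k{a}sieniec, Gorry and Martin~\cite{CGGM} proved that $9$ remains optimal for evacuating any number of F2F agents. Bampas et al.~\cite{Bampas} treated two agents with different speeds.

The closest work is~\cite{SR}, whose bounds are listed in Table~\ref{tab}. The sender/receiver model has since been studied for two agents on a disk~\cite{GGK}, with a bike~\cite{JKbike}, and with a moving target on a line~\cite{JKline} or on a star~\cite{JKstar}. We know of no earlier improvement to either of the two open cases of~\cite{SR}.

Several ingredients of this paper are borrowed. The three non-trivial algorithms in Section~\ref{sec:ub} are those of~\cite{SR}. Our Lemma~\ref{lm:deadline} is essentially \cite[Lemma~3.2]{SR} in other coordinates. The fact that F2F news travels at no more than unit speed also underlies the lower bounds of~\cite{CGGM,SR}. Finally, it is a classical method in linear search to derive linear inequalities for a positive sequence and to show that geometric sequences are extremal (see~\cite{BCR,AG}). Sections~\ref{sec:11} and~\ref{sec:m1} follow this pattern.

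\subsection{Results}

Define
\begin{equation}\label{eq:kstar}
k^*=\min_{\lambda>1}\frac{\lambda(\lambda^2+\lambda-1)}{\lambda^2+\lambda-2}.
\end{equation}
The minimum is attained at the root $\lambda\approx1.59286$ of $\lambda^4+2\lambda^3-4\lambda^2-4\lambda+2$, and $1+2k^*\approx5.681319$.

\begin{theorem}\label{thm:main}
The optimal competitive ratio for evacuating a group of agents on the line is
\[
\begin{cases}
9,&\text{if there is no link},\\
3+2\sqrt2,&\text{if there is exactly one link},\\
1+2k^*,&\text{if there are at least two links and all end at the same agent},\\
5,&\text{if there are at least two links and all begin at the same agent},\\
3,&\text{otherwise}.
\end{cases}
\]
\end{theorem}

The first and last cases were known~\cite{CGGM,SR}. Our contribution is the lower bound in each of the three middle cases. In the second case it was previously known for a group of two agents.

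\begin{table}[h]
\centering
\begin{tabular}{l|cc|c}
Group & Lower bound in \cite{SR} & Upper bound from \cite{SR} & Our lower bound\\
\hline
One sender, multiple receivers & $2+\sqrt5\approx4.236$ & $5$ & $5$\\
Multiple senders, one receiver & $3$ & $1+2k^*$ & $1+2k^*$\\
One of each, with plain agents & not considered & $3+2\sqrt2$ & $3+2\sqrt2$
\end{tabular}
\caption{Previous and new bounds on the competitive ratio.\label{tab}}
\end{table}

In Section~\ref{sec:ub} we derive the upper bounds of Theorem~\ref{thm:main} from known algorithms. In Section~\ref{sec:lb} we prove the new lower bounds, as Theorems~\ref{thm:11}, \ref{thm:1m} and~\ref{thm:m1}. Section~\ref{sec:conc} lists some open problems.

\section{Evacuation Algorithms for Arbitrary Groups}\label{sec:ub}

We quote the following result, using the numbering of the arXiv version of~\cite{SR}.

\begin{theorem}[{\cite[Theorems 2.1--2.3 and 2.8]{SR}}]\label{thm:known}
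There is an evacuation algorithm with competitive ratio at most
\begin{enumerate}
\item $3+2\sqrt2$, for one sender and one receiver;
\item $5$, for one sender and two receivers;
\item $1+\frac{1+v}{1-v}\cdot\frac{1+4v-v^2}{v(3-v)}$, for two senders and one receiver and any chosen $v\in(0,1)$.
\end{enumerate}
\end{theorem}

In the first algorithm the receiver moves at speed $1$ and the sender moves the other way at speed $\sqrt2-1$. In the second the sender waits at the origin while the receivers move apart at full speed. In the third all three agents follow geometric zig-zags. The analysis of the third algorithm in~\cite{SR} treats targets beyond the senders' first turning points. Shrinking space and time by a common factor places these points in $[-1,1]$, so that all targets with $|x|>1$ are covered.

\begin{corollary}\label{cor:ub}
Every group has an evacuation algorithm whose competitive ratio is at most the value in Theorem~\ref{thm:main}.
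\end{corollary}
\begin{proof}
An agent that is not needed can accompany another agent throughout. With no link, the group therefore acts as a single searcher and achieves ratio $9$. In the three middle cases the group contains agents that can play the roles in Theorem~\ref{thm:known}. The substitution $v=\frac{\lambda-1}{\lambda+1}$ gives
\[
\frac{1+v}{1-v}=\lambda,\qquad 1+4v-v^2=\frac{4(\lambda^2+\lambda-1)}{(\lambda+1)^2},\qquad v(3-v)=\frac{2(\lambda^2+\lambda-2)}{(\lambda+1)^2},
\]
so the best choice of $v$ yields $1+2k^*$.

In the last case there are links $(S_1,R_1)$ and $(S_2,R_2)$ with $S_1\ne S_2$ and $R_1\ne R_2$. To see this, take two links with different beginnings. If they have the same end, take a third link with another end; its beginning differs from that of one of the first two. Now $\{S_1,R_2\}$ and $\{S_2,R_1\}$ are disjoint. These two parties move apart at full speed, and the one that finds the target calls the other. The evacuation time is $3|x|$.
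\end{proof}

\section{Lower bounds}\label{sec:lb}

This section is devoted to the following theorem, in which the number of agents is arbitrary.

\begin{theorem}\label{thm:lb}
Every evacuation algorithm $\Alg$ satisfies
\[
\CR_\infty(\Alg)\ge\begin{cases}
3+2\sqrt2,&\text{if there is exactly one link},\\
5,&\text{if all links begin at the same agent},\\
1+2k^*,&\text{if all links end at the same agent}.
\end{cases}
\]
\end{theorem}

We first set up tools common to the three cases. Fix $\Alg$ with $\CR_\infty(\Alg)<\infty$ and constants
\[
c>c_0>\max\{\CR_\infty(\Alg)-1,\ 2\},\qquad k=c/2>1.
\]
Choose $L\ge1$ such that $E(\Alg,x)\le(1+c_0)|x|$ whenever $|x|\ge L$. Each proof is by contradiction: if $\CR_\infty(\Alg)$ is below the claimed bound, we may take $1+c$ below that bound too.

We describe a trajectory $X$ by the coordinates
\[
u_X(t)=t+X(t),\qquad w_X(t)=t-X(t).
\]
Reflecting the line exchanges $u$ and $w$. We state most facts for positive targets and use their mirror images freely. The speed limit gives the following.

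\begin{observation}\label{obs}
The functions $u_X$ and $w_X$ are continuous, non-negative and non-decreasing, and $u_X(t)+w_X(t)=2t$. If $X$ and $Y$ are as in (b), then $u_X(t_X)\ge u_Y(t_Y)$.
\end{observation}

Let $\tau(x)$ be the first time at which some assigned trajectory visits $x$, and call an agent that does so a \emph{first visitor} of $x$. The first agent alerted to a target must satisfy (a). Hence all distant points are visited, and so $\tau$ is finite everywhere.

\begin{lemma}\label{lm:deadline}
If the target is at $x\ge L$, then every agent $X$ satisfies $t_X\ge\tau(x)$ and $w_X(t_X)\le c_0x$.
\end{lemma}
\begin{proof}
The first alert is of type (a), so no alert precedes $\tau(x)$. Moreover, $(1+c_0)x\ge E(\Alg,x)\ge t_X+x-X(t_X)=x+w_X(t_X)$.
\end{proof}

When only one agent can transmit, the earliest moment at which it could hear of a target is important.

\begin{definition}
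Suppose that all links begin at $S$. For $x>0$, let $p(x)$ be the first time $t$ with $u_S(t)=\tau(x)+x$, and let $p(-x)$ be the first time $t$ with $w_S(t)=\tau(-x)+x$.
\end{definition}

\begin{lemma}\label{lm:sender}
Suppose that all links begin at $S$. Then the times $p(\pm x)$ exist. If the target is at $x\ge L$, then $t_S\ge p(x)$, and
\[
w_X(p(x))\le c_0x\quad\text{for every agent }X.
\]
\end{lemma}
\begin{proof}
Place the target at $x\ge L$. Condition (c) fails for $S$ and for every agent listed before $S$. By induction along the list and Observation~\ref{obs}, all these agents satisfy $u_X(t_X)\ge\tau(x)+x$. Thus $p(x)$ exists and $p(x)\le t_S$. Existence for smaller $x$ follows by continuity, since we have just shown that $u_S$ is unbounded.

If $t_X\ge p(x)$, then $w_X(p(x))\le w_X(t_X)\le c_0x$ by Lemma~\ref{lm:deadline}. This covers $X=S$. If $t_X<p(x)$, then $X$ is listed before $S$, so $u_X(p(x))\ge\tau(x)+x=u_S(p(x))$. Hence $w_X(p(x))\le w_S(p(x))\le c_0x$.
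\end{proof}

Note that the displayed inequality involves only the assigned trajectories, so it can be used for many values of $x$ at once.

Two of our proofs follow a sequence of locations in which the first visitor of each location must already have had news of the previous one.

\begin{definition}
A \emph{chain} is a sequence $x_0,\dots,x_N$ of alternating signs, with $|x_n|\ge L$, such that the numbers $t_n=\tau(x_n)$ and $C_n=t_n+|x_n|$ satisfy $C_{n+1}=c|x_n|$ for $0\le n<N$.
\end{definition}

For $n<N$ we have $2|x_n|=C_{n+1}/k$, and therefore
\begin{equation}\label{eq:chainid}
0\le t_n-|x_n|=C_n-\frac{C_{n+1}}k,\qquad 2t_n=2C_n-\frac{C_{n+1}}k.
\end{equation}

\begin{lemma}\label{lm:chain}
Chains exist for every $N$, and in a chain $t_0<t_1<\dots<t_N$. If $n<N$ and the target is at $x_n>0$, then some agent $X$ satisfies $u_X(t_X)\le t_{n+1}-|x_{n+1}|$.
\end{lemma}
\begin{proof}
Take $x_N=k^NL$. Going backwards, let $x_n$ have the sign opposite to that of $x_{n+1}$, with $|x_n|=C_{n+1}/c$. Then $|x_n|\ge|x_{n+1}|/k$, so this is a chain.

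In any chain, place the target at $x_n>0$ and let $X$ be a first visitor of $x_{n+1}$. By Lemma~\ref{lm:deadline},
\[
w_X(t_{n+1})=C_{n+1}=cx_n>c_0x_n\ge w_X(t_X).
\]
Thus $t_n\le t_X<t_{n+1}$, and $u_X(t_X)\le u_X(t_{n+1})=t_{n+1}-|x_{n+1}|$. The case $x_n<0$ is the mirror image.
\end{proof}

\subsection{One sender, one receiver}\label{sec:11}

\begin{theorem}\label{thm:11}
If $(S,R)$ is the only link, then $\CR_\infty(\Alg)\ge3+2\sqrt2$.
\end{theorem}

Fix a chain and put $p_n=p(x_n)$. Let $s_n$ be the distance by which a transmission at time $p_n$ advances the news of $x_n$ towards the other side:
\[
s_n=\begin{cases}\max\{0,\ S(p_n)-R(p_n)\},&x_n>0,\\ \max\{0,\ R(p_n)-S(p_n)\},&x_n<0.\end{cases}
\]
Thus $C_n-s_n$ equals $\min\{C_n,u_R(p_n)\}$ if $x_n>0$, and $\min\{C_n,w_R(p_n)\}$ if $x_n<0$. In particular, $0\le s_n\le C_n$.

\begin{lemma}\label{lm:11}
For $1\le n\le N-2$ we have
\begin{align}
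C_{n+2}/k&\le C_{n+1}-C_n+s_n,\label{eq:E1}\\
s_n+s_{n+1}&\le C_{n+1}-C_{n-1}\qquad\text{if }s_n>0.\label{eq:E2}
\end{align}
\end{lemma}
\begin{proof}
By symmetry assume $x_n>0$, and place the target at $x_n$. We claim that $u_X(t_X)\ge C_n-s_n$ for every $X$. In case (a) we have $u_X(t_X)\ge C_n$. In case (b) the bound is inherited from an earlier agent. In case (c) we have $X=R$ and $t_R\ge t_S\ge p_n$, so $u_R(t_R)\ge u_R(p_n)$. This proves the claim. Lemma~\ref{lm:chain} and~\eqref{eq:chainid} now give $C_{n+1}-C_{n+2}/k\ge C_n-s_n$, which is~\eqref{eq:E1}.

By Lemma~\ref{lm:sender}, both $w_S(p_n)$ and $w_R(p_n)$ are at most $c_0x_n<C_{n+1}=w_S(p_{n+1})$. Hence $p_n<p_{n+1}$, and in the same way $p_{n-1}<p_n$. It follows that
\[
w_R(p_n)\le\min\{C_{n+1},w_R(p_{n+1})\}=C_{n+1}-s_{n+1},\qquad w_S(p_n)\ge w_S(p_{n-1})=C_{n-1}.
\]
If $s_n>0$, then $s_n=w_R(p_n)-w_S(p_n)$, and~\eqref{eq:E2} follows.
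\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:11}]
Suppose the theorem is false. Then we may take $4<c<2+2\sqrt2$, so that $2<k<5/2$. Define
\[
\rho_n=\frac{C_{n+1}+ks_n}{C_n}.
\]
By~\eqref{eq:chainid} and $s_n\le C_n$ we have $0<\rho_n\le c$. We show that $\rho_n$ drops by a fixed amount within one or two steps.

Fix $1\le n\le N-3$ and write $a=C_{n+1}/C_n$, $s=s_n/C_n$ and $b=a-1+s$. Then $\rho_n=a+ks$. We have $0\le s\le1$, and $s\le a$ by~\eqref{eq:E2}. By~\eqref{eq:E1} we have $0<C_{n+2}\le kbC_n$.

Suppose first that $s_{n+1}=0$. Then $\rho_{n+1}\le kb/a$, so
\[
\rho_n-\rho_{n+1}\ge a-k(1-s)\left(1-\frac1a\right).
\]
For $a\ge1$ this is at least $a+k/a-k\ge2\sqrt k-k>1/2$. For $a<1$ we use $s\le a$ to see that it is at least $a+(1-a)^2\ge3/4$.

Suppose now that $s_{n+1}>0$. Applying \eqref{eq:E1} and~\eqref{eq:E2} with index $n+1$ gives
\[
C_{n+3}/k+s_{n+2}\le C_{n+2}-C_{n+1}+s_{n+1}+s_{n+2}\le2C_{n+2}-C_{n+1}-C_n.
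\]
Hence $\rho_{n+2}\le c-k(C_{n+1}+C_n)/C_{n+2}\le c-(a+1)/b$. Substituting $a=b+1-s$, we get
\[
\rho_n-\rho_{n+2}\ge2+(k-1)s+b+\frac{2-s}b-c\ \ge\ 2+s+2\sqrt{2-s}-c\ \ge\ 2+2\sqrt2-c.
\]
The last step holds because $s+2\sqrt{2-s}$ is increasing on $[0,1]$.

In both cases the drop is at least a positive constant independent of $n$ and $N$. For large $N$ this contradicts $0<\rho_n\le c$.
\end{proof}

\subsection{One sender, multiple receivers}\label{sec:1m}

\begin{theorem}\label{thm:1m}
If all links begin at the same agent $S$, then $\CR_\infty(\Alg)\ge5$.
\end{theorem}

Here we use all integer targets at once, in place of a single chain. Throughout this subsection we suppose that the theorem is false, take $c<4$, and put $\delta=4-c>0$.

\emph{High level idea.} Call $\tau(x)-|x|$ the \emph{delay} at $x$. The agents exploring one side may advance only as fast as the sender gets news from the other side. Old delays therefore cause new ones. Roughly, the total delay doubles whenever the scale grows by the factor $c/2<2$, which is impossible because delays grow at most linearly. The difficulty is that a moving sender can choose the order in which it hears from the two sides, and the explorers can incur their delays in sudden jumps. We record this order as a path and prove the doubling for a logarithmic integral of the delays.

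For integers $i,j\ge0$ put
\[
A_i=\tau(i)-i,\qquad U_i=2i+A_i,\qquad B_j=\tau(-j)-j,\qquad W_j=2j+B_j.
\]
A first visitor of $i+1$ was at $i$ at least one time unit earlier. Hence $0=A_0\le A_1\le\cdots$, and likewise for the $B_j$. For $i,j\ge1$ we have $u_S(p(i))=U_i$ and $w_S(p(-j))=W_j$. So each of the sequences $p(1),p(2),\dots$ and $p(-1),p(-2),\dots$ increases strictly to infinity. Define non-decreasing step functions by
\[
\hA(s)=A_i\quad(U_{i-1}\le s<U_i),\qquad \hB(s)=B_j\quad(W_{j-1}\le s<W_j),
\]
and let
\[
H(T)=\int_1^T\bigl(\hA(s)+\hB(s)\bigr)\frac{ds}s.
\]
We shall prove that $H(T)=\Theta(T)$ and that $H(cT)\ge2H(2T)-O(\log T)$.

\begin{definition}
Merge the sequences $p(1),p(2),\dots$ and $p(-1),p(-2),\dots$ in non-decreasing order, breaking ties arbitrarily. Starting at $(0,0,0,0)$, trace a path with coordinates $(y,z,A,B)$ by taking one step for each entry.
\begin{itemize}
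\item The entry $p(i)$ gives \emph{right step $i$}. First $A$ rises from $A_{i-1}$ to $A_i$ (an \emph{$A$-segment}), and then $y$ rises from $i-1$ to $i$ (a \emph{$y$-segment}).
\item The entry $p(-j)$ gives \emph{left step $j$}. First $B$ rises from $B_{j-1}$ to $B_j$ (a \emph{$B$-segment}), and then $z$ rises from $j-1$ to $j$ (a \emph{$z$-segment}).
\end{itemize}
Discard finitely many initial steps, so that on the remainder $y,z\ge\max\{L,\ c_0/(c-c_0)\}$. Call the remaining path $\Gamma$, and let $y_0,z_0$ be the values of $y,z$ at its start.
\end{definition}

Only one coordinate changes along each segment, and $y,z\to\infty$ along $\Gamma$. On $\Gamma$ we have $c_0(y+1)\le cy$ and $c_0(z+1)\le cz$. Reflecting the line exchanges $(y,A)$ with $(z,B)$.

Each non-integer $z>z_0$ occurs at exactly one point of $\Gamma$, and so does each non-integer $y>y_0$. Using the coordinates of that point, define
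\[
f(z)=A+B+2y-2z,\qquad g(y)=A+B+2z-2y.
\]
The next lemma contains everything we need to know about the algorithm.

\begin{lemma}\label{lm:path}
At every point of $\Gamma$,
\begin{equation}\label{eq:cone}
2y+A\le cz,\qquad 2z+B\le cy.
\end{equation}
For all non-integer $z>z_0$ and $y>y_0$,
\begin{equation}\label{eq:delay}
\hA(cz)\ge f(z)+\delta z,\qquad \hB(cy)\ge g(y)+\delta y.
\end{equation}
\end{lemma}
\begin{proof}
By symmetry it suffices to prove one inequality of each pair. Take a point of $\Gamma$. If it lies in right step $i$, put $j=z+1$. If it lies in left step $j$, put $i=y$. In either case right step $i$ precedes left step $j$, and $L\le j\le z+1$. By the mirror image of Lemma~\ref{lm:sender},
\[
2y+A\le U_i=u_S(p(i))\le u_S(p(-j))\le c_0j\le cz.
\]

Now take a point on the $y$-segment of right step $i$, and put $j=z$. Since $p(-j)\le p(i)$,
\[
2p(i)=u_S(p(i))+w_S(p(i))\ge U_i+W_j\ge 2y+A+2z+B.
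\]
Choose $\ell$ with $W_{\ell-1}\le cy<W_\ell$, and let $X$ be a first visitor of $-\ell$. By Lemma~\ref{lm:sender},
\[
w_X(p(i))\le c_0i\le cy<W_\ell=w_X(\tau(-\ell)).
\]
Thus $p(i)<\tau(-\ell)$, and so $u_X(p(i))\le u_X(\tau(-\ell))=B_\ell=\hB(cy)$. Adding the bounds on $u_X$ and $w_X$ gives $2p(i)\le\hB(cy)+cy$. Comparing the two estimates of $2p(i)$ yields
\[
\hB(cy)\ge A+B+2z+(2-c)y=g(y)+\delta y.\qedhere
\]
\end{proof}

Fix $T>\max\{y_0,z_0\}$. The constants implicit in $O(\cdot)$ below do not depend on $T$. Substituting $s=cz$ and $s=cy$ in the definition of $H$ shows that
\begin{equation}\label{eq:IJ}
H(cT)\ge I+J,
\end{equation}
where
\[
I=\int_{z_0}^Tf(z)\frac{dz}z+\int_{y_0}^Tg(y)\frac{dy}y,\qquad
J=\int_{z_0}^T\bigl(\hA(cz)-f(z)\bigr)\frac{dz}z+\int_{y_0}^T\bigl(\hB(cy)-g(y)\bigr)\frac{dy}y.
\]
We estimate $I$ and $J$ in terms of
\[
\varphi(s)=\max\{0,\ \ln(T/s)\},\qquad s>0.
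\]
This function is convex and non-increasing. It satisfies $-d\varphi(s)=ds/s$ for $s<T$ and vanishes for $s\ge T$. In each integral over $\Gamma$ below, only finitely many segments contribute.

\begin{lemma}\label{lm:I}
$\displaystyle I\ge\int_\Gamma\bigl(\varphi(y)+\varphi(z)\bigr)(dA+dB)$. In particular, $I\ge0$.
\end{lemma}
\begin{proof}
By the definitions of $f$ and $g$,
\[
I=-\int_\Gamma(A+B)\,d\bigl(\varphi(y)+\varphi(z)\bigr)+2\int_\Gamma(y-z)\bigl(d\varphi(y)-d\varphi(z)\bigr).
\]
Integration by parts turns the first term into the claimed bound plus the initial value of $(A+B)(\varphi(y)+\varphi(z))$, which is non-negative. It remains to show that the second term is non-negative. Let
\[
K(y,z)=\int_z^y\bigl(\varphi(y)-\varphi(s)\bigr)\,ds.
\]
Since $\varphi$ is non-increasing, $K\le0$ for either order of $y$ and $z$. Also $K=0$ once $y,z\ge T$. Convexity gives $\varphi(z)-\varphi(y)\le-(y-z)\varphi'(z)$ for $z\ne T$. Hence, along $\Gamma$,
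\[
dK=(y-z)\,d\varphi(y)+\bigl(\varphi(z)-\varphi(y)\bigr)dz\le(y-z)\bigl(d\varphi(y)-d\varphi(z)\bigr).
\]
The second term is therefore at least $-2K(y_0,z_0)\ge0$.
\end{proof}

The term $J$ measures the slack in~\eqref{eq:delay}. Some slack is forced because a delay, once incurred, is never recovered. To quantify it, define $r$ and $m$ along the $A$- and $B$-segments of $\Gamma$ by
\begin{align*}
r&=\frac{U_{i-1}}2,& m&=\min\left\{z,\ \max\left\{\frac rk,\ r-\frac{A-B}2\right\}\right\}&&\text{on the $A$-segment of right step $i$},\\
r&=\frac{W_{j-1}}2,& m&=\min\left\{y,\ \max\left\{\frac rk,\ r-\frac{B-A}2\right\}\right\}&&\text{on the $B$-segment of left step $j$}.
\end{align*}
Since $y=i-1$ on the $A$-segment of right step $i$, and symmetrically for left steps,
\begin{equation}\label{eq:yr}
y\le r\ \text{ on $A$-segments},\qquad z\le r\ \text{ on $B$-segments}.
\end{equation}
In particular $m\ge\min\{y,z\}/k$. Thus $m$ is bounded away from $0$ and tends to infinity along $\Gamma$.

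\begin{lemma}\label{lm:J}
$\displaystyle J\ge\int_\Gamma\bigl(\varphi(m)-\varphi(z)\bigr)dA+\int_\Gamma\bigl(\varphi(m)-\varphi(y)\bigr)dB-O(\log T)$.
\end{lemma}
\begin{proof}
We bound the first integral in $J$; the second is symmetric. Index the interior points of the $A$-segments by their $A$-coordinate $a$, and write $z_a,B_a,r_a,m_a$ for the values at such a point. We claim that for non-integer $\zeta>z_0$,
\begin{equation}\label{eq:claim}
m_a<\zeta<z_a\quad\Longrightarrow\quad f(\zeta)<a\le\hA(c\zeta).
\end{equation}
Let $a$ belong to right step $i$, and suppose $m_a<\zeta<z_a$. The definition of $m$ then gives
\[
\zeta>\frac{r_a}k\qquad\text{and}\qquad\zeta>r_a-\frac{a-B_a}2.
\]
The first inequality says that $c\zeta>U_{i-1}$, so $\hA(c\zeta)\ge A_i\ge a$. Since $\zeta<z_a$, the point of $\Gamma$ with $z=\zeta$ precedes right step $i$. At that point $2y+A\le U_{i-1}=2r_a$ and $B\le B_a$. The second inequality now gives $f(\zeta)\le2r_a+B_a-2\zeta<a$. This proves~\eqref{eq:claim}.

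The difference $\hA(c\zeta)-f(\zeta)$ is non-negative by~\eqref{eq:delay}. So by~\eqref{eq:claim} it is at least the Lebesgue measure of $\{a:m_a<\zeta<z_a\}$. Integrating and exchanging the order of integration,
\[
\int_{z_0}^T\bigl(\hA(c\zeta)-f(\zeta)\bigr)\frac{d\zeta}\zeta\ge\int\bigl(\varphi(\max\{m_a,z_0\})-\varphi(z_a)\bigr)\,da.
\]
We have $m_a\ge z_0$ outside a finite set of segments that does not depend on $T$. Replacing $\max\{m_a,z_0\}$ by $m_a$ on those segments changes the right side by $O(\log T)$.
\end{proof}

The difference $\varphi(m)-\varphi(r)$ can be negative while the smaller of $A$ and $B$ is catching up with the larger. The next lemma shows that this loss has been paid for earlier, when the gap between them was opened.

\begin{lemma}\label{lm:V}
$\displaystyle\int_\Gamma\bigl(\varphi(m)-\varphi(r)\bigr)(dA+dB)\ge-O(\log T)$.
\end{lemma}
\begin{proof}
For $D\ge0$ and $s>0$ let $\theta_D(s)=\min\{s+D/2,\ ks\}$ and
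\[
h(D,s)=\varphi(s)-\varphi(\theta_D(s))=\min\left\{\ln\Bigl(1+\frac D{2s}\Bigr),\ \ln k,\ \varphi(s)\right\}.
\]
The function $h$ is continuous, non-negative and non-increasing in $s$. Define the potential
\[
V=\int_0^{\max\{A-B,\,0\}}h(D,z)\,dD+\int_0^{\max\{B-A,\,0\}}h(D,y)\,dD\ \ge0.
\]
It is continuous along $\Gamma$, and it does not increase on $y$- or $z$-segments. We claim that on an $A$-segment, wherever $A\ne B$,
\begin{equation}\label{eq:dV}
\frac{dV}{dA}\le\varphi(m)-\varphi(r).
\end{equation}

Suppose that $D=A-B>0$. By the definition of $m$, we have $m\le z$, and also $km\le r$ or $m+D/2\le r$. Thus $\theta_D(m)\le r$, and
\[
\frac{dV}{dA}=h(D,z)\le h(D,m)=\varphi(m)-\varphi(\theta_D(m))\le\varphi(m)-\varphi(r).
\]

Suppose that $D=B-A>0$. Then $m\le r+D/2$ by definition, and $m\le z\le ky\le kr$ by \eqref{eq:cone} and~\eqref{eq:yr}. Thus $m\le\theta_D(r)$. Using $y\le r$ again,
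\[
\frac{dV}{dA}=-h(D,y)\le-h(D,r)=\varphi(\theta_D(r))-\varphi(r)\le\varphi(m)-\varphi(r).
\]

This proves~\eqref{eq:dV}. By symmetry, $dV/dB\le\varphi(m)-\varphi(r)$ on $B$-segments. The integral in the lemma is therefore at least the total change of $V$ along $\Gamma$. The initial value of $V$ is $O(\log T)$ and $V$ is never negative, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1m}]
The value $\hA(s)$ is the sum of $A_i-A_{i-1}$ over those $i\ge1$ with $U_{i-1}\le s$. For each right step $i$ of $\Gamma$, the corresponding term contributes $(A_i-A_{i-1})\,\varphi(U_{i-1}/2)$ to $H(2T)$. The same holds for $\hB$ and the left steps, and the discarded steps contribute $O(\log T)$. Hence
\[
H(2T)=\int_\Gamma\varphi(r)(dA+dB)+O(\log T).
\]
We apply in turn \eqref{eq:IJ} with Lemmas~\ref{lm:I} and~\ref{lm:J}, then~\eqref{eq:yr}, and then Lemma~\ref{lm:V}:
\begin{align}
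H(cT)&\ge\int_\Gamma\bigl(\varphi(y)+\varphi(m)\bigr)dA+\int_\Gamma\bigl(\varphi(z)+\varphi(m)\bigr)dB-O(\log T)\notag\\
&\ge\int_\Gamma\bigl(\varphi(r)+\varphi(m)\bigr)(dA+dB)-O(\log T)\notag\\
&\ge2H(2T)-O(\log T).\label{eq:double}
\end{align}

Let $\eta=\limsup_{T\to\infty}H(T)/T$. By~\eqref{eq:delay} we have $J\ge\delta(2T-y_0-z_0)$. Together with $I\ge0$ and~\eqref{eq:IJ}, this shows that $\eta>0$.

Next apply~\eqref{eq:cone} at the end of the $A$-segment of right step $i$. It gives $A_i\le cz\le ck(i-1)\le k^2U_{i-1}$. Thus $\hA(s)\le k^2s$ for large $s$, and similarly for $\hB$. This shows that $\eta<\infty$.

Dividing~\eqref{eq:double} by $T$ and taking upper limits gives $c\eta\ge4\eta$. Since $0<\eta<\infty$, this contradicts $c<4$.
\end{proof}

\subsection{Multiple senders, one receiver}\label{sec:m1}

\begin{theorem}\label{thm:m1}
If all links end at the same agent $R$, then $\CR_\infty(\Alg)\ge1+2k^*$.
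\end{theorem}

\emph{High level idea.} News of a discovery jumps to $R$ and must travel on foot from there. So $R$ should be far to the left when a point on the right is first visited, and vice versa. Along a chain these demands alternate, and the speed limit restricts how well $R$ can meet two consecutive ones.

\begin{lemma}\label{lm:rec}
If all links end at $R$, then every chain satisfies
\begin{equation}\label{eq:rec}
C_{n+3}-(k-1)C_{n+2}-(k+1)C_{n+1}+2kC_n\le0,\qquad0\le n\le N-3.
\end{equation}
\end{lemma}
\begin{proof}
Let $n<N$ with $x_n>0$, and place the target at $x_n$. We claim that $u_X(t_X)\ge u_R(t_n)$ for every $X$. No agent passes $x_n$ before time $t_n$, so $R(t_n)\le x_n$, and this settles case (a). In case (b) the bound is inherited from an earlier agent. In case (c) we have $X=R$ and $t_R\ge t_n$. This proves the claim.

By Lemma~\ref{lm:chain} and reflection, for every $n<N$,
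\[
t_{n+1}-|x_{n+1}|\ge t_n+\operatorname{sgn}(x_n)\,R(t_n).
\]
Add this inequality for the indices $n$ and $n+1$. The signs alternate and $t_n<t_{n+1}$, so
\[
(t_{n+1}-|x_{n+1}|)+(t_{n+2}-|x_{n+2}|)\ge t_n+t_{n+1}-|R(t_{n+1})-R(t_n)|\ge2t_n.
\]
By~\eqref{eq:chainid} this reads
\[
\Bigl(C_{n+1}-\frac{C_{n+2}}k\Bigr)+\Bigl(C_{n+2}-\frac{C_{n+3}}k\Bigr)\ge2C_n-\frac{C_{n+1}}k.
\]
Multiplying by $k$ gives~\eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m1}]
Suppose the theorem is false. Then we may take $1<k<k^*$. The characteristic polynomial of~\eqref{eq:rec} is
\[
P(\lambda)=\lambda(\lambda^2+\lambda-1)-k(\lambda^2+\lambda-2)=\lambda+(k-\lambda)(2-\lambda-\lambda^2).
\]
The first form and~\eqref{eq:kstar} show that $P(\lambda)>0$ for $\lambda>1$. The second shows that $P(\lambda)>0$ for $0\le\lambda\le1$. Being a cubic, $P$ has a real root $-\nu$, and necessarily $\nu>0$. Write
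\[
P(\lambda)=(\lambda+\nu)(\lambda^2-\alpha\lambda+\beta),\qquad\alpha=\nu+k-1>0,\quad\beta=2k/\nu>0.
\]
Any real root of the quadratic factor would be positive, so there is none. Hence $\epsilon=2\sqrt\beta-\alpha>0$.

Take a chain and put $G_n=C_{n+1}+\nu C_n>0$. Then~\eqref{eq:rec} says that $G_{n+2}-\alpha G_{n+1}+\beta G_n\le0$. The positive ratios $\rho_n=G_{n+1}/G_n$ therefore satisfy
\[
\rho_{n+1}\le\alpha-\frac\beta{\rho_n}\le\rho_n-\epsilon,\qquad0\le n\le N-3,
\]
where we used $\rho_n+\beta/\rho_n\ge2\sqrt\beta$. In particular $\rho_1<\alpha$, and so $0<\rho_{N-2}<\alpha-(N-3)\epsilon$. This is false for large $N$.
\end{proof}

Theorems~\ref{thm:11}, \ref{thm:1m} and~\ref{thm:m1} together prove Theorem~\ref{thm:lb}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are Corollary~\ref{cor:ub}, and the three middle lower bounds are Theorem~\ref{thm:lb}. With no link all communication is F2F, and no number of F2F agents can achieve a ratio below $9$~\cite{CGGM}.

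For the standard lower bound $3$, fix $x>1$ and assume by symmetry that $\tau(-x)\le\tau(x)$. If the target is at $x$, then nobody is alerted before time $\tau(-x)\ge x$. At that time some agent is at $-x$, so $E(\Alg,x)\ge3x$.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have determined the optimal deterministic competitive ratio for evacuating any group of senders, receivers, fully wireless agents and plain agents on the line. It takes exactly five values, and all three algorithms of~\cite{SR} are optimal. Starting from one sender and one receiver, a second receiver lowers the ratio from about $5.828$ to $5$, whereas a second sender lowers it only to about $5.681$. Further agents of the same kind, and plain agents, make no difference. This answers the closing question of~\cite{SR} in favour of listening. Since the proofs refer only to the set of links, Theorem~\ref{thm:main} also holds when the links form an arbitrary directed graph on the agents.

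Several questions remain. Our bounds say nothing about randomized algorithms. They use the common speed limit through the coordinates $u$ and $w$, so agents with different maximum speeds need further ideas. Finally, on three or more rays we expect the optimal ratio to depend on the link graph in a finer way, and it would be interesting to find the corresponding classification.

\end{document}
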